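\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tp}{\widetilde{p}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Exact asymptotics of the quantization errors]
{Exact asymptotics of the quantization errors for self-affine measures on carpets and sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-affine measure on a Bedford-McMullen carpet or, more generally, on a Lalley-Gatzouras sponge in any dimension. For every $r\in(0,\infty)$ and every norm, we prove that the normalized quantization error $k^{r/s_r}e_{k,r}^r(\mu)$ is asymptotic to a positive almost periodic function of $\log k$. Under an explicit non-arithmetic condition this function is constant. Then the quantization coefficient exists, and the optimal sets equidistribute with respect to an explicit self-affine measure. On a Bedford-McMullen carpet which is not self-similar, the condition holds for all but countably many $r$, unless both the weights and the horizontal fibres are uniform. For separated planar carpets of lattice type and $r\geq1$, we prove that the coefficient does not exist.
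\end{abstract}

\maketitle

\section{Introduction}

Take integers $2\le m\le n$ and a set $G\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ with at least two elements. The attractor of the maps
\[
f_{ij}(x,y)=\Big(\frac{x+i}{n},\frac{y+j}{m}\Big),\qquad (i,j)\in G,
\]
is a Bedford-McMullen carpet \cite{Bed,McM}. Each probability vector $(p_{ij})_{(i,j)\in G}$ with positive entries determines a self-affine measure $\mu=\sum p_{ij}\,\mu\circ f_{ij}^{-1}$ on it. Let $G_y$ be the set of occupied rows, and put
\[
G_{x,j}:=\{i:(i,j)\in G\},\qquad q_j:=\sum_{i\in G_{x,j}}p_{ij},\qquad\theta:=\frac{\log m}{\log n}.
\]

Fix $r\in(0,\infty)$ and a norm on $\R^N$. For a finite measure $\nu$ with compact support, the $k$th quantization error $e_{k,r}(\nu)$ is given by
\[
V_k(\nu):=e_{k,r}^r(\nu):=\min_{1\le\card\alpha\le k}\int\dist(x,\alpha)^r\,d\nu(x).
\]
The lower and upper limits of $k^{r/s}V_k(\nu)$ are the $s$-dimensional lower and upper quantization coefficients $\underline Q_r^s(\nu)$ and $\overline Q_r^s(\nu)$. When they agree, we say that the \emph{quantization coefficient exists}. Sets $\alpha_k$ with $\card\alpha_k\le k$ are \emph{asymptotically optimal} if $\int\dist(x,\alpha_k)^rd\nu/V_k(\nu)\to1$. The standard reference is \cite{GL00}.

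Kesseb\"ohmer and Zhu \cite{KZ} showed that the quantization dimension $s_r$ of $\mu$ is determined by
\begin{equation}\label{BMdim}
\Big(\sum_{(i,j)\in G}(p_{ij}m^{-r})^{t}\Big)^{\theta}\Big(\sum_{j\in G_y}(q_jm^{-r})^{t}\Big)^{1-\theta}=1,\qquad t=\frac{s_r}{s_r+r}.
\end{equation}
They obtained $0<\underline Q_r^{s_r}(\mu)\le\overline Q_r^{s_r}(\mu)<\infty$ under conditions on the rows. Zhu \cite{Z16} removed these conditions, and later extended the bounds to the planar carpets of Lalley and Gatzouras \cite{LG,Z25}. For sponges in higher dimensions, the quantization dimension can be read off from the $L^q$-spectrum \cite{KNZ,Kol}.

These results do not say whether $k^{r/s_r}V_k(\mu)$ converges, or how the optimal points are distributed. For absolutely continuous measures, both questions are answered by Zador's theorem and its complements \cite[Theorems 6.2 and 7.5]{GL00}. For non-arithmetic self-similar measures with suitable separation, they were answered by P\"otzelberger \cite{Pot} and by Graf and Luschgy \cite{GL05}; see also the survey \cite{KZs}. For Cantor distributions the coefficient may fail to exist \cite{Kr}. We know of no earlier answer for measures on carpets which are neither self-similar nor absolutely continuous.

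For $m<n$, we call $\mu$ \emph{arithmetic of order $r$} if there is a real $\lambda\ne0$ such that, for all $(i,j),(i',j')\in G$,
\begin{equation}\label{BMarith}
\lambda\log\frac{p_{ij}}{p_{i'j'}}\in\Z,\qquad
\lambda\log\frac{q_j}{q_{j'}}\in\Z,\qquad
\lambda\log\big(p_{ij}^{\theta}q_j^{1-\theta}m^{-r}\big)\in\Z+\theta\Z .
\end{equation}

\begin{theorem}\label{thmA}
Let $\mu$ be a self-affine measure on a Bedford-McMullen carpet with $m<n$, and let $r\in(0,\infty)$.
\begin{enumerate}
\item[\rm(a)] There is a continuous almost periodic function $\Lambda_0$ on $\R$, with positive infimum, such that
\[
k^{r/s_r}e_{k,r}^r(\mu)=\Lambda_0(\log k)+o(1)\qquad(k\to\infty).
\]
\item[\rm(b)] If $\mu$ is not arithmetic of order $r$, then $0<\underline Q_r^{s_r}(\mu)=\overline Q_r^{s_r}(\mu)<\infty$. Moreover, for asymptotically optimal sets $\alpha_k$, the measures $k^{-1}\sum_{a\in\alpha_k}\delta_a$ converge weakly to the self-affine measure with weights proportional to $p_{ij}^t$. This applies to all but countably many $r$, unless $(p_{ij})$ and $(q_j)$ are both uniform.
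\item[\rm(c)] Assume that $r\ge1$ and that none of the sets $G_y$, $G_{x,j}$ contains two consecutive integers. If $\theta$ is rational, the quantization coefficient exists if and only if $\mu$ is not arithmetic of order $r$. If $(p_{ij})$ and $(q_j)$ are both uniform, it does not exist, whatever the value of $\theta$.
\end{enumerate}
\end{theorem}

Part (a) contains the main theorem of \cite{Z16}. If $\card G\ge3$, then for Lebesgue almost every $(p_{ij})$ the first condition in \eqref{BMarith} already fails, so (b) applies to every $r$.

We prove (a) and (b) for sponges. Write $\R^N=\R^{N_1}\times\dots\times\R^{N_d}$. Let $G_0=\{\emptyset\},G_1,\dots,G_d=G$ be disjoint finite sets with $\card G\ge2$, and with surjections $G_c\to G_{c-1}$, $g\mapsto g^-$. We call $g$ a child of $g^-$. For $g\in G_e$ and $c\le e$, let $\pi_cg\in G_c$ be the ancestor of $g$, so that $\pi_eg=g$. For $c\geq1$ and $g\in G_c$, let $\varphi_g(z)=a_gz+b_g$, with $0<a_g<1$, map $[0,1]^{N_c}$ into itself. We assume:
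\begin{enumerate}
\item[(L1)] for distinct $g,g'\in G_c$ with the same parent, the images of $[0,1]^{N_c}$ under $\varphi_g$ and $\varphi_{g'}$ have disjoint interiors;
\item[(L2)] $a_g<a_{g^-}$ for $g\in G_c$ with $c\ge2$.
\end{enumerate}
The maps $f_g=\varphi_{\pi_1g}\times\dots\times\varphi_{\pi_dg}$, $g\in G$, generate a \emph{Lalley-Gatzouras sponge}. Let $\mu$ be the self-affine measure with positive weights $(p_g)_{g\in G}$. For $g\in G_c$, let $p_g$ be the total weight of its descendants in $G$, and let $w_g:=p_g/p_{g^-}$. A Bedford-McMullen carpet with $m<n$ is the case $d=2$, $G_1=G_y$, with the vertical coordinate written first. One with $m=n$ is the case $d=1$, $N_1=2$.

For $t\in[0,1]$, define $\beta_1(t),\dots,\beta_d(t)$ successively by
\begin{equation}\label{beta}
\sum_{g\in G_e}p_g^t\prod_{c=1}^e a_{\pi_cg}^{\,r\beta_c(t)}=1,\qquad e=1,\dots,d.
\end{equation}
These functions are continuous and vanish at $t=1$. At $t=0$ they are non-negative and not all zero. So we can fix $t\in(0,1)$ with $\sum_c\beta_c(t)=t$, and we put $\beta:=(\beta_c(t))_c$ and $s_r:=rt/(1-t)$. Theorem \ref{thmB} shows that $s_r$ is the quantization dimension, so $t$ is unique. For $g\in G_e$, define $v_g\in\R^d$ by
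\[
(v_g)_c:=\begin{cases}-\log(p_g\,a_{\pi_cg}^r),&c\le e,\\ -\log p_g,&c>e,\end{cases}
\]
and put $\tp_g:=e^{-\beta\cdot v_g}$. By \eqref{beta}, $(\tp_g)_{g\in G_e}$ is a probability vector for each $e$.

Let $H$ be the closed subgroup of $\R^d$ generated by all the $v_g$, and let $\one:=(1,\dots,1)$. The group $\R^d/H$ is compact by Lemma \ref{matrix} below. Let $X$ be the closure of the image of $\R\one$ in $\R^d/H$; we write $u\one$ also for the class of $u\one$ in $X$. We call $\mu$ \emph{non-arithmetic of order $r$} if $\R\one\subset H$, that is, if $X$ is a point. For Bedford-McMullen carpets this agrees with the previous definition (Section \ref{sec:lattice}).

\begin{theorem}\label{thmB}
Let $\mu$ be a self-affine measure on a Lalley-Gatzouras sponge, and let $r\in(0,\infty)$.
\begin{enumerate}
\item[\rm(a)] There is a continuous function $\Lambda:X\to(0,\infty)$ such that
\[
k^{r/s_r}e_{k,r}^r(\mu)=\Lambda\big(t^{-1}(\log k)\one\big)+o(1).
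\]
Hence $\underline Q_r^{s_r}(\mu)=\min\Lambda>0$ and $\overline Q_r^{s_r}(\mu)=\max\Lambda<\infty$. The quantization coefficient exists if $\mu$ is non-arithmetic of order $r$.
\item[\rm(b)] Whenever the coefficient exists, $k^{-1}\sum_{a\in\alpha_k}\delta_a$ converges weakly to the self-affine measure with weights $(\tp_g)_{g\in G}$, for all asymptotically optimal sets $\alpha_k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
Let $d=2$ and $N_1=N_2=1$, and suppose that the closed intervals in {\rm(L1)} are disjoint. Put $\bar a_j:=\max\{a_g:g^-=j\}$ for $j\in G_1$, and assume that $\sum_j\bar a_j^{\min(1,r)}<1$; this holds for every $r\geq1$. If $H$ is discrete, then $\underline Q_r^{s_r}(\mu)<\overline Q_r^{s_r}(\mu)$.
\end{theorem}

The separation hypothesis in Theorem \ref{thmC} cannot simply be dropped. Lebesgue measure on the square has a discrete group $H$, and its coefficient exists by Zador's theorem. For arithmetic measures not covered by Theorem \ref{thmC}, we do not decide whether $\Lambda$ is constant.

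The main difficulty is that a small piece of $\mu$ is not a rescaled copy of $\mu$, so there is no renewal equation for $V_k(\mu)$. We charge a unit price for each point, as in the Lagrangian approach of Gray, Linder and Li \cite{GLL}. The resulting cost is almost additive over approximate boxes, and the cost of one box depends essentially on its size, its shape and finitely many digits. As in \cite{Z16}, we treat the blocks of the code of a box as independent words with tilted weights. The sum over boxes then becomes a renewal sum for $d$ independent random walks in $\R^d$. We evaluate it by adapting the Choquet-Deny proof of the renewal theorem \cite[Chapter XI]{Fel}. None of the earlier quantization estimates is used in the proofs.

\section{Preliminaries}

We may assume the following.
\begin{enumerate}
\item[(L3)] For each $c$, no facet of $[0,1]^{N_c}$ is mapped into itself by all $\varphi_g$, $g\in G_c$.
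\end{enumerate}
Indeed, suppose that all these maps preserve $\{z_i=0\}$, or that all preserve $\{z_i=1\}$. Replace their $i$th components by $z_i\mapsto a_g(z_i-\frac12)+\frac12$. The $i$th projections of the cubes in (L1) overlapped, so those cubes are separated in other components and remain so. The change only translates the self-affine measures.

We write $|F|$ for the diameter of $F$, and $a_*:=\max_ga_g<1$. Unless otherwise indicated, constants depend only on the sponge, the weights, $r$ and the norm.

\subsection*{Codes and approximate boxes}
Let $\mathbb P$ be the Bernoulli measure on $G^{\mathbb N}$ with weights $(p_g)$. Let $\Pi:G^{\mathbb N}\to\R^N$ be the coding map, so that $\mu=\mathbb P\circ\Pi^{-1}$.

A \emph{code} is a tuple $\sigma=(\sigma^d,\dots,\sigma^1)$, where the \emph{block} $\sigma^e$ is a finite, possibly empty, word over $G_e$. Let $\ell_c=\ell_c(\sigma)$ be the total length of $\sigma^d,\dots,\sigma^c$, and write $\sigma^d\cdots\sigma^1=g_1\cdots g_{\ell_1}$. The cylinder $[\sigma]$ consists of those $\omega\in G^{\mathbb N}$ for which $g_h$ is an ancestor of $\omega_h$ for all $h\le\ell_1$. Put
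\begin{gather*}
I_c(\sigma):=\varphi_{\pi_cg_1}\circ\dots\circ\varphi_{\pi_cg_{\ell_c}}\big([0,1]^{N_c}\big),\qquad F_\sigma:=I_1(\sigma)\times\dots\times I_d(\sigma),\\
p_\sigma:=\prod_hp_{g_h},\qquad \tp_\sigma:=\prod_h\tp_{g_h},\qquad y(\sigma):=\sum_hv_{g_h},\qquad \mu_\sigma:=\mathbb P|_{[\sigma]}\circ\Pi^{-1}.
\end{gather*}
The measure $\mu_\sigma$ has mass $p_\sigma$ and is supported in $F_\sigma$. If $a_c(\sigma)$ is the side length of $I_c(\sigma)$, then
\[
y_c(\sigma)=-\log\big(p_\sigma a_c(\sigma)^r\big),\qquad \tp_\sigma=e^{-\beta\cdot y(\sigma)},\qquad y(\sigma)\in H.
\]
We identify a word $\kappa$ over $G$ with the code whose only non-empty block is $\sigma^d=\kappa$. We write $\kappa\prec\sigma$ if $\sigma^d$ begins with $\kappa$.

Let $\mathcal V$ be the compact set of $d\times d$ matrices whose $e$th column lies in the convex hull of $\{v_g:g\in G_e\}$ for each $e$.

\begin{lemma}\label{matrix}
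Every $V\in\mathcal V$ is invertible, and all entries of $V^{-1}\one$ are positive.
\end{lemma}
\begin{proof}
Suppose that $V\zeta=\lambda\one$. For $c\ge2$, subtract row $c-1$ of $V$ from row $c$. The difference is zero in the columns $e<c-1$ and negative in column $c-1$. By (L2) it is positive in the columns $e\ge c$. So $\zeta_{c-1}$ is a linear combination of $\zeta_c,\dots,\zeta_d$ with positive coefficients. Hence the $\zeta_e$ are all positive, all negative or all zero. The first row of $V$ is positive, so $\lambda$ has the same sign as the $\zeta_e$.
\end{proof}

By compactness of $\mathcal V$, there is $\varepsilon_0>0$ such that, for every bounded $B\subset\R^d$ and $u\geq0$,
\begin{equation}\label{long}
V\in\mathcal V,\quad V\zeta\in u\one+B\quad\Longrightarrow\quad\min_e\zeta_e\ge\varepsilon_0u-C_B .
\end{equation}
If $\zeta$ is the vector of block lengths of $\sigma$, then $y(\sigma)=V\zeta$ for some $V\in\mathcal V$. So all blocks of the codes with $y(\sigma)\in u\one+B$ become uniformly long as $u\to\infty$.

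\subsection*{Stopping families}
To \emph{split $\sigma$ in direction $1$}, we append a letter $g\in G_1$ to $\sigma^1$, in all possible ways. If $c\ge2$ and $\sigma^{c-1}$ is non-empty, we can \emph{split $\sigma$ in direction $c$}: we delete the first letter of $\sigma^{c-1}$ and append a child $g$ of that letter to $\sigma^c$, in all possible ways. The new cylinders partition $[\sigma]$. The new boxes lie in $F_\sigma$ and have disjoint interiors by (L1). The vector $y$ increases by
\begin{equation}\label{Delta}
\Delta_g:=v_g-v_{g^-}=-(\log w_g)\one-(r\log a_g)\,\mathbf e_c ,
\end{equation}
where $v_\emptyset:=0$ and $\mathbf e_c$ is the $c$th unit vector. Let $D\ge1$ bound all entries of all $\Delta_g$, and let $D_0:=-r\log a_*>0$.

Let $\Xi:=\{\xi\in\R^d:1\ge\xi_1\ge\dots\ge\xi_d\ge0\}$. For $\xi\in\Xi$ we grow a tree from the empty code. Each vertex $\sigma$ is split in the smallest direction $c$ which minimizes $y_c(\sigma)-\xi_c$. This is possible: if $\sigma^{c-1}$ is empty, then (L2) gives $y_c(\sigma)-\xi_c\ge y_{c-1}(\sigma)-\xi_{c-1}$, so $c$ is not chosen. By \eqref{Delta} and induction, every vertex satisfies
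\begin{equation}\label{spread}
\max_c\,(y_c(\sigma)-\xi_c)-\min_c\,(y_c(\sigma)-\xi_c)\le D .
\end{equation}
In particular, the sides of $F_\sigma$ are uniformly comparable. For $u>0$, let $\A(u,\xi)$ consist of the first vertex on each branch with $\min_c(y_c(\sigma)-\xi_c)\ge u$.

\begin{lemma}\label{stop}
Let $u>0$ and $\xi\in\Xi$.
\begin{enumerate}
\item[\rm(a)] The family $\A(u,\xi)$ is finite, its cylinders partition $G^{\mathbb N}$, and its boxes have disjoint interiors. Each of its members satisfies $y(\sigma)-u\one\in[0,3D]^d$.
\item[\rm(b)] For each $\gamma\in G_1\times\dots\times G_d$ there is a bounded Borel set $A_\gamma\subset\R^d$, independent of $u$ and $\xi$, with the following property. A code $\sigma$ whose blocks $\sigma^c$ end in the letters $\gamma_c$ belongs to $\A(u,\xi)$ if and only if $y(\sigma)-u\one-\xi\in A_\gamma$.
\item[\rm(c)] Let $1\le L<u$. Each $\sigma\in\A(u-L,\xi)$ has at most $C(L)$ descendants $\tau\in\A(u,\xi)$. They satisfy $\ell_c(\tau)\ge\ell_c(\sigma)+J(L)$ for all $c$, where the integer $J(L)$ tends to infinity with $L$.
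\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each split increases $\sum_cy_c$ by at least $D_0$, and each $y_c$ by at most $D$. Together with \eqref{spread}, this gives finiteness and $y(\sigma)-u\one-\xi\in[0,2D]^d$. The remaining statements are preserved by each split.

(b) Take $\omega\in[\sigma]$. For each $c$, consider the increasing sequence
\[
-r\log(a_{\pi_c\omega_1}\cdots a_{\pi_c\omega_\ell})-\xi_c,\qquad \ell=0,1,2,\dots.
\]
Along the branch of $\omega$, the splitting rule uses up the terms of these $d$ sequences in increasing order, with ties broken by the index $c$. So $\sigma$ is a vertex exactly when the last used term of every sequence precedes the first unused term of every sequence. With $z:=y(\sigma)-u\one-\xi$, this reads
\[
(z_c+r\log a_{\gamma_c},\,c)<(z_e,\,e)\quad\text{lexicographically, for all }c,e.
\]
In that case the last split was made in the direction $c_*$ for which the left side is largest. The parent of $\sigma$ therefore has $y$-vector $y(\sigma)-\Delta_{\gamma_{c_*}}$. Since $y$ is non-decreasing along branches, $\sigma\in\A(u,\xi)$ if and only if, in addition, $\min_cz_c\ge0>\min_c(z-\Delta_{\gamma_{c_*}})_c$. Let $A_\gamma$ be the set of $z\in[0,2D]^d$ satisfying all these conditions.

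(c) Suppose that the path from $\sigma$ to $\tau$ contains $n_c$ splits in direction $c$. By (a),
\[
L/D-3\le\sum_cn_c\le d(L+3D)/D_0 .
\]
The upper bound gives $C(L)$. The number $r\log(a_c(\sigma)/a_c(\tau))$ lies in $[n_cD_0,n_cD]$, and by \eqref{spread} these $d$ numbers differ by at most $2D$. Hence $D\min_cn_c\ge D_0\max_cn_c-2D$, which gives $J(L)$.
\end{proof}

\subsection*{The penalized error}
For a finite non-empty set $\alpha$, put
\[
\C(\nu,\alpha):=\card\alpha+\int\dist(x,\alpha)^rd\nu,\qquad\Phi(\nu):=\min_\alpha\C(\nu,\alpha)=\min_{k\geq1}\big(k+V_k(\nu)\big).
\]
The minima are attained, by compactness. The functional $\Phi$ is translation invariant. It is subadditive, as one sees by taking unions of sets $\alpha$. For $T>0$, the value $\Phi(T\nu)$ equals the value of $\Phi$ at the image of $\nu$ under $x\mapsto T^{1/r}x$.

\begin{lemma}\label{couple}
Let $\nu,\nu'$ be probability measures whose supports have diameter at most $R$. Suppose that they have a coupling in which the two points are always at distance at most $\varepsilon\leq R$. Then $|V_k(\nu)-V_k(\nu')|\le C_R\,\varepsilon^{\min(1,r)}$ for all $k$. The same bound holds for $|\Phi(\nu)-\Phi(\nu')|$.
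\end{lemma}
\begin{proof}
Let $\alpha$ attain $V_k(\nu)$. Since $V_k(\nu)\le R^r$, some point of the support of $\nu$ is within $R$ of $\alpha$. So all its points are within $2R$ of $\alpha$, and
\[
V_k(\nu')-V_k(\nu)\le\sup_{0\le x\le2R}\big((x+\varepsilon)^r-x^r\big)\le C_R\,\varepsilon^{\min(1,r)}.
\]
Now exchange $\nu$ and $\nu'$.
\end{proof}

\section{A renewal theorem for the codes}

Define a measure on $H$ by summing over all codes:
\[
U:=\sum_\sigma\tp_\sigma\,\delta_{y(\sigma)} .
\]
We use the Choquet-Deny theorem \cite{CD}: if $\lambda$ is a probability measure on $\R^d$ and $F$ is a bounded continuous function with $F*\lambda=F$, then every point of the support of $\lambda$ is a period of $F$.

\begin{proposition}\label{renewal}
We have $\sup_xU(x+B)<\infty$ for every bounded $B\subset\R^d$. There is a Haar measure $m_H$ on $H$ such that, for every continuous $f$ with compact support,
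\[
\int f(z-u\one)\,dU(z)-\int_Hf(z-u\one)\,dm_H(z)\longrightarrow0\qquad(u\to\infty).
\]
\end{proposition}
\begin{proof}
Let $\lambda_e:=\sum_{g\in G_e}\tp_g\delta_{v_g}$. Take independent random vectors $Y^e_h$ with law $\lambda_e$, for $1\le e\le d$ and $h\in\Z$. Let $S^e:\R\to\R^d$ be the continuous path with $S^e(0)=0$ and derivative $Y^e_h$ on $(h,h+1)$. Put $S(\zeta):=\sum_eS^e(\zeta_e)$ for $\zeta\in\R^d$. Then $U$ is the sum of the laws of $S(\mathbf n)$ over $\mathbf n\in\Z_{\ge0}^d$.

For any $\zeta,\zeta'$ we have $S(\zeta)-S(\zeta')=V(\zeta-\zeta')$ with some $V\in\mathcal V$. By Lemma \ref{matrix}, $S$ is bi-Lipschitz, with constants independent of the realization. So the number of $\mathbf n$ with $S(\mathbf n)\in x+B$ is uniformly bounded, which proves the first assertion. The image of $S$ is closed, and it is open by invariance of domain. Thus $S$ is a bijection of $\R^d$.

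Let $u_j\to\infty$. As $\R^d/H$ is compact, we can write $u_j\one=h_j+x_j$ with $h_j\in H$ and $(x_j)$ bounded. Put $U_j:=U(h_j+\cdot)$. After passing to a subsequence, $x_j\to x$ and $U_j\to U_\infty$ vaguely. The measure $U_\infty$ is supported on $H$ and is uniformly bounded on unit cubes.

The difference $U-U*\lambda_e$ is the contribution of those $\mathbf n$ with $n_e=0$. By \eqref{long}, for each bounded $B$ it vanishes on $h_j+B$ when $j$ is large. Hence $U_\infty*\lambda_e=U_\infty$ for every $e$. Apply the Choquet-Deny theorem to $U_\infty*f$, with $f$ continuous and compactly supported. It shows that $U_\infty$ is invariant under every $v_g$, and therefore under $H$. So $U_\infty$ is zero or a Haar measure on $H$.

To fix its normalization, choose once and for all a continuous $\chi\ge0$ with compact support and Lebesgue integral $1$. Put
\[
\chi_0(z):=\mathbb E\Big[\,|\det(Y^1_0,\dots,Y^d_0)|\int_{[0,1]^d}\chi\Big(z+\sum_e\zeta_eY^e_0\Big)d\zeta\Big].
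\]
This function is continuous and has compact support. For large $j$, \eqref{long} and the change of variables formula give
\[
1=\int_{[0,\infty)^d}\chi\big(S(\zeta)-h_j\big)\,|\det S'(\zeta)|\,d\zeta .
\]
On the cube $\mathbf n+(0,1)^d$, the matrix $S'$ has columns $Y^e_{n_e}$, and these are independent of $S(\mathbf n)$. Taking expectations cube by cube gives $\int\chi_0\,dU_j=1$. Hence $\int\chi_0\,dU_\infty=1$. This determines a Haar measure $m_H=U_\infty$ which does not depend on the sequence.

Along the subsequence, both integrals in the statement tend to $\int_Hf(z-x)\,dm_H(z)$. Since $(u_j)$ was arbitrary, the proposition follows.
\end{proof}

\begin{lemma}\label{count}
Let $B$ be bounded. There are at most $C_Be^{tu}$ codes with $y(\sigma)\in u\one+B$. Suppose that we also prescribe the letters at finitely many places, counted from the ends of the blocks. Then the bound is multiplied by the product of the weights $\tp_g$ of the prescribed letters.
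\end{lemma}
\begin{proof}
Since $\beta\cdot\one=t$, such codes have $\tp_\sigma\ge C_B^{-1}e^{-tu}$. Deleting the prescribed letters maps them injectively to codes whose $y$-vectors lie in a translate of $B$. Now use the first assertion of Proposition \ref{renewal}.
\end{proof}

\section{The asymptotics of the penalized error for $\mu$}

The aim of this section is the following proposition.

\begin{proposition}\label{Psi}
There is a continuous function $\Psi:X\to(0,\infty)$ such that, for every word $\kappa$ over $G$, including the empty word,
\[
\Phi(e^u\mu_\kappa)=\tp_\kappa\,e^{tu}\big(\Psi(u\one)+o(1)\big)\qquad(u\to\infty).
\]
\end{proposition}

We compare the fine family $\A(u,\xi)$ with the coarse family $\A(u-L,\xi)$. By Lemma \ref{stop}(a), there is a constant $C_0$ such that
\begin{equation}\label{unit}
C_0^{-1}\le e^up_\tau|F_\tau|^r\le C_0\qquad\text{for }\tau\in\A(u,\xi).
\end{equation}
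Fix $K$ with $K^r\ge1+2C_0$. Then \eqref{unit} has the following consequence.
\begin{enumerate}
\item[$(*)$] If $T\ge e^u$, $\tau\in\A(u,\xi)$ and $\dist(F_\tau,\alpha)\ge K|F_\tau|$, then adding a point of $F_\tau$ to $\alpha$ lowers $\C(T\mu,\alpha)$ by at least $1$.
\end{enumerate}
Let $\sigma\in\A(u-L,\xi)$ be the ancestor of $\tau\in\A(u,\xi)$. We call $\tau$ \emph{good} if $\dist(F_\tau,\partial F_\sigma)>(K+1)|F_\tau|$, and \emph{bad} otherwise.

\begin{lemma}\label{local}
There is a function $\varepsilon(L)$, tending to $0$ as $L\to\infty$, such that the following statements hold for $L\geq1$, $u\ge u_0(L)$ and $\xi\in\Xi$.
\begin{enumerate}
\item[\rm(a)] At most $\varepsilon(L)e^{tu}$ codes in $\A(u,\xi)$ are bad.
\item[\rm(b)] Suppose that $\C(e^u\mu,\alpha)\le\Phi(e^u\mu)+R$. Then there are finite non-empty sets $\alpha_\sigma\subset F_\sigma$, for $\sigma\in\A(u-L,\xi)$, such that
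\begin{align*}
\sum_\sigma\C(e^u\mu_\sigma,\alpha_\sigma)&\le\Phi(e^u\mu)+R+\varepsilon(L)e^{tu},\\
\sum_\sigma\card\big(\alpha_\sigma\setminus(\alpha\cap\inte F_\sigma)\big)&\le R+\varepsilon(L)e^{tu}.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\tau$ be bad, with letters $g_h$ and ancestor $\sigma$. The sides of $F_\tau$ are comparable. So, for some $c$, the cube $I_c(\tau)$ is within distance $Ca_c(\tau)$ of a facet of $I_c(\sigma)$. Suppose that $\ell_c(\sigma)<h\le\ell_c(\tau)$ and that $\varphi_{\pi_cg_h}$ does not preserve the corresponding facet of the unit cube. Then that distance is at least
\[
\varepsilon_1\,a_*^{-(\ell_c(\tau)-h)}a_c(\tau),
\]
with a constant $\varepsilon_1>0$. Hence $h>\ell_c(\tau)-J_0$ for a constant integer $J_0$.

For large $u$, the block $\tau^c$ has at least $J(L)$ letters, by \eqref{long}. By Lemma \ref{stop}(c), its last $J(L)$ letters, except possibly the final $J_0$, all preserve one and the same facet. By (L3), the letters of $G_c$ preserving a given facet have total $\tp$-weight at most some $\vartheta\in(0,1)$. There are $2N$ facets in all. So Lemma \ref{count} bounds the number of bad codes by $C\vartheta^{J(L)-J_0}e^{tu}$.

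(b) Add points to $\alpha$ as in $(*)$ for as long as this is possible. At most $R$ points are added. The resulting set $\alpha'$ satisfies $\C(e^u\mu,\alpha')\le\C(e^u\mu,\alpha)$, and every point of every fine box $F_\tau$ is within $(K+1)|F_\tau|$ of $\alpha'$.

Let $\alpha_\sigma$ consist of $\alpha'\cap\inte F_\sigma$ together with one point of $F_\tau$ for each bad descendant $\tau$ of $\sigma$. On a good descendant we have $\dist(\cdot,\alpha_\sigma)\le\dist(\cdot,\alpha')$. A bad descendant contributes at most $C_0$ to the integral, by \eqref{unit}, and at most one extra point. The sets $\inte F_\sigma$ are disjoint. So both inequalities follow from (a), after multiplying $\varepsilon(L)$ by $C_0+1$.
\end{proof}

Next we describe the cost of a single box. Fix $M\ge1$. Let $\eta=(\eta^1,\dots,\eta^{d-1})$ with $\eta^e\in G_e^M$, and let $\eta^0:=(\emptyset,\dots,\emptyset)\in G_0^M$. For $1\le c\le d$ and $1\le h\le M$, choose a child $g_{c,h}$ of $\eta^{c-1}_h$ with probabilities $w_g$, all choices being independent. For $z\in\R^d$, let $\Theta_\eta(z)$ be the value of $\Phi$ at the law of the random point
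\[
\Big(e^{z_c/r}\,\varphi_{g_{c,1}}\circ\dots\circ\varphi_{g_{c,M}}(0)\Big)_{c=1}^d\in\R^N .
\]
The function $\Theta_\eta$ is continuous, by Lemma \ref{couple}.

\begin{lemma}\label{model}
Let $B$ be bounded and $y(\sigma)\in u\one+B$. If $\sigma^e$ begins with $\eta^e$ for each $e<d$, then
\[
\big|\Phi(e^u\mu_\sigma)-\Theta_\eta(u\one-y(\sigma))\big|\le C_B\,a_*^{M\min(1,r)} .
\]
\end{lemma}
\begin{proof}
Let $\widehat\mu_\sigma$ be the image of $\mu_\sigma/p_\sigma$ under the dilation by $(e^up_\sigma)^{1/r}$. Then $\Phi(e^u\mu_\sigma)=\Phi(\widehat\mu_\sigma)$. The $c$th side of the dilated box is $e^{(u-y_c(\sigma))/r}$.

For $\omega\in[\sigma]$, the letters $\pi_c\omega_{\ell_c+1},\dots,\pi_c\omega_{\ell_c+M}$ determine the relative position of $\Pi(\omega)_c$ in $I_c(\sigma)$ up to an error $Ca_*^M$. For $c\ge2$, these places are the first $M$ places of the block $\sigma^{c-1}$. For $c=1$, they are unconstrained. In particular, different values of $c$ use disjoint places. So, conditionally on $[\sigma]$, these letters have the same joint law as the $g_{c,h}$. Apply Lemma \ref{couple}, after a translation.
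\end{proof}

\begin{proof}[Proof of Proposition \ref{Psi}]
\emph{Step 1: reduction to the coarse family.} Fix $l\ge0$ and $L\ge1$. For large $u$, every $\sigma\in\A(u-L,\xi)$ has exactly one prefix $\kappa\in G^l$. Put
\[
Z_\kappa(u,\xi):=\sum_{\sigma\in\A(u-L,\xi),\ \kappa\prec\sigma}\Phi(e^u\mu_\sigma).
\]
Subadditivity gives $\Phi(e^u\mu)\le\sum_\kappa\Phi(e^u\mu_\kappa)$ and $\Phi(e^u\mu_\kappa)\le Z_\kappa$. Lemma \ref{local}(b) with $R=0$ gives $\sum_\kappa Z_\kappa\le\Phi(e^u\mu)+\varepsilon(L)e^{tu}$. Therefore
\begin{equation}\label{sandwich}
0\le Z_\kappa(u,\xi)-\Phi(e^u\mu_\kappa)\le\varepsilon(L)e^{tu}.
\end{equation}
By Lemmas \ref{count} and \ref{model}, we can choose $M=M(L)$ so that replacing each term of $Z_\kappa$ by $\Theta_\eta(u\one-y(\sigma))$ changes the sum by at most $L^{-1}e^{tu}$. Here $\eta$ lists the first $M$ letters of the blocks $\sigma^e$, $e<d$.

\emph{Step 2: averaging over $\xi$.} For large $u$, each code occurring in $Z_\kappa$ can be written uniquely as
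\[
\sigma^d=\kappa\rho^d\gamma_d,\qquad\sigma^e=\eta^e\rho^e\gamma_e\quad(e<d),
\]
where $\gamma\in G_1\times\dots\times G_d$ and $\rho$ is a code. Let $\tp_\eta$ and $\tp_\gamma$ be the products of the weights of the letters of $\eta$ and $\gamma$. Then $\tp_\sigma=\tp_\kappa\tp_\eta\tp_\gamma\tp_\rho$ and $y(\sigma)=y(\rho)+h$, where $h=h(\kappa,\eta,\gamma)\in H$. With $d\xi$ denoting normalized Lebesgue measure on $\Xi$, put
\[
f_{\eta,\gamma}(z):=e^{\beta\cdot z}\,\Theta_\eta(-z)\int_\Xi 1_{A_\gamma}(z+L\one-\xi)\,d\xi .
\]
The integral is a convolution of indicators of bounded sets. So $f_{\eta,\gamma}$ is continuous and has compact support.

Note that $1=e^{tu}\,\tp_\sigma\,e^{\beta\cdot(y(\sigma)-u\one)}$. By Lemma \ref{stop}(b), the average over $\xi$ of the modified sum is therefore
\[
e^{tu}\,\tp_\kappa\sum_{\eta,\gamma}\tp_\eta\tp_\gamma\int f_{\eta,\gamma}(z+h-u\one)\,dU(z).
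\]
By Proposition \ref{renewal} and the invariance of $m_H$ under $h$, this equals $e^{tu}\tp_\kappa(\Psi_L(u\one)+o(1))$, where
\[
\Psi_L(x):=\sum_{\eta,\gamma}\tp_\eta\tp_\gamma\int_Hf_{\eta,\gamma}(z-x)\,dm_H(z).
\]
The function $\Psi_L$ is continuous on $\R^d/H$ and does not depend on $\kappa$. Combining this with \eqref{sandwich}, we get
\begin{equation}\label{approx}
\limsup_{u\to\infty}\big|e^{-tu}\Phi(e^u\mu_\kappa)-\tp_\kappa\Psi_L(u\one)\big|\le\varepsilon(L)+L^{-1}.
\end{equation}

A closed subsemigroup of a compact group is a subgroup, so the image of every half-line of $\R\one$ is dense in $X$. Hence \eqref{approx}, for the empty word, shows that $\Psi_L$ is uniformly Cauchy on $X$ as $L\to\infty$. Its limit $\Psi\ge0$ is continuous, and \eqref{approx} gives the asserted formula for every $\kappa$.

\emph{Step 3: positivity.} Repeat Step 2 with $L=0$, without $\kappa$ and $\eta$, and with $1$ in place of $\Theta_\eta$. This gives
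\[
\int_\Xi\card\A(u,\xi)\,d\xi=e^{tu}\big(\Psi_*(u\one)+o(1)\big),
\]
where $\Psi_*(x)=\sum_\gamma\tp_\gamma\int_Hf_\gamma(z-x)\,dm_H(z)$ with continuous functions $f_\gamma\ge0$. The left side is positive. So, for large $u$, we have $f_\gamma(y(\sigma)-u\one)>0$ for some $\gamma$ and $\sigma$. Since $y(\sigma)\in H$, the function $\Psi_*$ is not identically zero on $X$. Hence there are $\varepsilon_2>0$, arbitrarily large $u$, and $\xi=\xi(u)$ with $\card\A(u,\xi)\ge2\varepsilon_2e^{tu}$.

Fix $L$ with $\varepsilon(L)\le\varepsilon_2$. For these $u$, at least $\varepsilon_2e^{tu}$ fine codes are good. So at least $\varepsilon_2e^{tu}/C(L)$ coarse codes have a good descendant. By $(*)$, a minimizer of $\C(e^u\mu,\cdot)$ has a point in the interior of the box of each such coarse code. Thus $\Phi(e^u\mu)\geq\varepsilon_2e^{tu}/C(L)$, and $\Psi$ is not identically zero.

Finally, $\Phi(e^u\mu)$ is non-decreasing in $u$. Therefore $\Psi(x-v\one)\le e^{tv}\Psi(x)$ for $x\in X$ and $v\ge0$. A zero of $\Psi$ would force $\Psi$ to vanish on a dense set. So $\Psi>0$.
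\end{proof}

\section{The quantization coefficient and the point density measure for $\mu$}

The function $\Phi(T\mu)=\min_k(k+TV_k(\mu))$ determines only the convex envelope of the sequence $V_k(\mu)$, namely
\[
V_k^*:=\sup_{T>0}\frac{\Phi(T\mu)-k}{T}\le V_k(\mu).
\]
A rounding argument of Shapley-Folkman type shows that the difference is negligible. Recall that $r/s_r=1/t-1$.

\begin{lemma}\label{convex}
We have $V_k(\mu)-V_k^*=o(k^{-r/s_r})$.
\end{lemma}
\begin{proof}
Fix $l\geq1$. Call a family of positive integers $(k_\kappa)_{\kappa\in G^l}$ \emph{$T$-optimal} if each $k_\kappa$ minimizes $j\mapsto j+TV_j(\mu_\kappa)$. Then $k_\kappa\le\Phi(T\mu_\kappa)$.

For small $T$, all $k_\kappa$ equal $1$. As $T\to\infty$ they tend to infinity. Indeed, if some $j$ were a minimizer for arbitrarily large $T$, then $\Phi(T\mu_\kappa)=O(T^t)$ would give $V_j(\mu_\kappa)=0$. Then $\Phi(T\mu_\kappa)$ would be bounded, contrary to Proposition \ref{Psi}.

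For $k\ge\card G^l$, let $T=T_k$ be the supremum of the parameters which have an optimal family with sum at most $k$. Only finitely many families are optimal for parameters near $T$, and optimality is a closed condition. So there is a $T$-optimal family with sum at most $k$, and another with sum greater than $k$. The second shows that $T_k\to\infty$ and, by Proposition \ref{Psi},
\[
k\le\sum_\kappa\Phi(T\mu_\kappa)\le(\max\Psi+o(1))T^t .
\]
Pass from the first family to the second one entry at a time. Along the way we find a $T$-optimal family with
\[
k-\max_\kappa\Phi(T\mu_\kappa)\le\sum_\kappa k_\kappa\le k .
\]
Since $V_k(\mu)\le\sum_\kappa V_{k_\kappa}(\mu_\kappa)$, Proposition \ref{Psi} yields
\begin{align*}
k+TV_k(\mu)&\le\sum_\kappa\Phi(T\mu_\kappa)+\max_\kappa\Phi(T\mu_\kappa)\\
&\le\Phi(T\mu)+\big(\max\Psi\cdot\max_\kappa\tp_\kappa+o(1)\big)T^t .
\end{align*}
Divide by $T$, and use $t<1$ and the lower bound for $T$. We obtain
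\[
\limsup_{k\to\infty}k^{1/t-1}\big(V_k(\mu)-V_k^*\big)\le(\max\Psi)^{1/t}\max_{\kappa\in G^l}\tp_\kappa .
\]
The right side tends to $0$ as $l\to\infty$, because $\card G\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(a) Put $x_k:=t^{-1}(\log k)\one$ and substitute $T=k^{1/t}e^v$. This gives
\[
k^{r/s_r}V_k^*=\sup_{v\in\R}e^{-v}\big(k^{-1}\Phi(k^{1/t}e^v\mu)-1\big).
\]
By Proposition \ref{Psi}, the expression under the supremum differs from $e^{-v}(e^{tv}\Psi(x_k+v\one)-1)$ by $o(1)$, uniformly for bounded $v$. Define
\begin{equation}\label{Lambda}
\Lambda(x):=\sup_{v\in\R}e^{-v}\big(e^{tv}\Psi(x+v\one)-1\big),\qquad x\in X.
\end{equation}
Since $\min\Psi>0$, we have $\inf\Lambda>0$. Also $\Phi(T\mu)\le C(1+T^t)$ for all $T>0$. So, for large $k$, the expressions under both suprema are at most $e^{-v}(Ce^{tv}-\frac12)$. This bound is negative for very negative $v$, and tends to $0$ as $v\to+\infty$. Both suprema may thus be restricted to one compact interval. It follows that $\Lambda$ is continuous and that $k^{r/s_r}V_k^*=\Lambda(x_k)+o(1)$.

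Lemma \ref{convex} now gives the asymptotic formula. As $\log(k+1)-\log k\to0$, every tail of $(x_k)$ is dense in $X$. The remaining assertions of (a) follow.

(b) Suppose that $V_k(\mu)\sim Qk^{1-1/t}$. Minimizing $k+TV_k(\mu)$ over $k$ gives
\begin{equation}\label{const}
\Phi(T\mu)\sim\psi T^t,\qquad\text{where}\quad Q=\frac{t}{1-t}\big((1-t)\psi\big)^{1/t}.
\end{equation}
Hence $\Psi\equiv\psi$. Define $T=e^u$ by $k=(1-t)\psi T^t$. Asymptotically optimal sets then satisfy
\[
\C(T\mu,\alpha_k)\le\frac{k}{1-t}+o(k)=\Phi(T\mu)+o(T^t).
\]
Fix $l$ and $L$, and apply Lemma \ref{local}(b) to $\alpha_k$, with $\xi=0$ and $R=o(T^t)$. For $\kappa\in G^l$, put
\[
n_\kappa:=\sum_{\sigma:\,\kappa\prec\sigma}\card\alpha_\sigma,\qquad E_\kappa:=\sum_{\sigma:\,\kappa\prec\sigma}\int\dist(x,\alpha_\sigma)^rd\mu_\sigma .
\]
For every fixed $\lambda\in(0,1]$,
\[
n_\kappa+\lambda TE_\kappa\ge\Phi(\lambda T\mu_\kappa)=\big(\tp_\kappa\psi\lambda^t+o(1)\big)T^t .
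\]
Use this with $\lambda=1$ for all words in $G^l$ other than $\kappa$. The first inequality of Lemma \ref{local}(b) then gives
\[
n_\kappa+TE_\kappa\le\big(\tp_\kappa\psi+\varepsilon(L)+o(1)\big)T^t .
\]
Eliminating $E_\kappa$, we obtain for $\lambda<1$
\[
(1-\lambda)n_\kappa\ge\big(\tp_\kappa\psi(\lambda^t-\lambda)-\varepsilon(L)-o(1)\big)T^t .
\]
The second inequality of Lemma \ref{local}(b) gives $\card(\alpha_k\cap\inte F_\kappa)\ge n_\kappa-(\varepsilon(L)+o(1))T^t$. Let $k\to\infty$, then $L\to\infty$, and then $\lambda\uparrow1$. Since $(\lambda^t-\lambda)/(1-\lambda)\to1-t$, we get
\[
\liminf_{k\to\infty}k^{-1}\card(\alpha_k\cap\inte F_\kappa)\ge\tp_\kappa .
\]
The sets $\inte F_\kappa$, $\kappa\in G^l$, are disjoint, $\sum_\kappa\tp_\kappa=1$, and $\card\alpha_k\le k$. So each of these ratios converges to $\tp_\kappa$, and the remaining points have vanishing proportion. The self-affine measure with weights $(\tp_g)$ is a sum of measures of mass $\tp_\kappa$ supported in $F_\kappa$. Since $\max_{\kappa\in G^l}|F_\kappa|\to0$ as $l\to\infty$, weak convergence follows.
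\end{proof}

\section{The non-existence of the quantization coefficient in the lattice case}\label{sec:lattice}

By \eqref{const}, if the coefficient exists, then $\Phi(T\mu)$ is asymptotic to a strictly concave power of $T$. We rule this out by finding long intervals on which $\Phi(T\mu)$ is affine.

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $b:=\sum_j\bar a_j^{\min(1,r)}$. For $r\ge1$, (L1) and (L2) give $b<\sum_{j\in G_1}a_j\le1$. Take $\xi=0$ throughout.

\emph{Step 1: exact additivity.} Distinct codes $\sigma,\sigma'\in\A(u-L,0)$ descend from different children of a common vertex. By the separation hypothesis and \eqref{spread},
\[
\dist(F_\sigma,F_{\sigma'})\ge\varepsilon_3\max\{|F_\sigma|,|F_{\sigma'}|\}
\]
for a constant $\varepsilon_3>0$. Fix $L$ with $(K+1)a_*^{J(L)}<\varepsilon_3/2$. From now on, constants may depend on $L$.

Let $\lambda\in[1,2]$, and let $\alpha$ minimize $\C(\lambda e^u\mu,\cdot)$. By $(*)$ and Lemma \ref{stop}(c), every point of the support of $\mu_\sigma$ is at distance less than $\varepsilon_3|F_\sigma|/2$ from $\alpha$. So no point of $\alpha$ is a nearest point for the supports of two different $\mu_\sigma$. Together with subadditivity, this gives
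\begin{equation}\label{exact}
\Phi(\lambda e^u\mu)=\sum_{\sigma\in\A(u-L,0)}\min_k\big(k+\lambda V_k(\widehat\mu_\sigma)\big),\qquad1\le\lambda\le2,
\end{equation}
where $\widehat\mu_\sigma$ is as in the proof of Lemma \ref{model}. The supports of the $\widehat\mu_\sigma$ have bounded diameter. So only values $k\le k_0$ matter, with $k_0$ independent of $u$. Thus \eqref{exact} is piecewise affine in $\lambda$. At each corner $\lambda\in(1,2)$, the number $1/\lambda$ is one of the values
\begin{equation}\label{corners}
\frac{V_k(\widehat\mu_\sigma)-V_{k'}(\widehat\mu_\sigma)}{k'-k},\qquad k<k'\le k_0,\quad\sigma\in\A(u-L,0).
\end{equation}

\emph{Step 2: the corners lie in a small set.} Fix $M$, and let $u$ be so large that every block $\sigma^1$ has at least $M$ letters. Group the codes according to $y(\sigma)$ and the word $\eta\in G_1^M$ with which $\sigma^1$ begins. Since $H$ is discrete, Lemma \ref{stop}(a) shows that $y(\sigma)$ takes at most $C$ values, with $C$ independent of $u$.

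For two codes in one group, the dilated boxes are translates of each other. Moreover, the joint conditional law of
\[
(\pi_1\omega_{\ell_1+h})_{h\ge1}\quad\text{and}\quad(\omega_{\ell_2+h})_{1\le h\le M}
\]
is the same for both codes. The first sequence determines the relative position of the first coordinate exactly. The second determines that of the second coordinate up to $\bar a_\eta:=\prod_h\bar a_{\eta_h}$. So, after a translation, the two measures $\widehat\mu_\sigma$ can be coupled at distance at most $C\bar a_\eta$.

By Lemma \ref{couple}, the values \eqref{corners} coming from one group lie in at most $k_0^2$ intervals of length $C\bar a_\eta^{\min(1,r)}$. Hence all the values \eqref{corners} are covered by at most $C(\card G_1)^M$ intervals of total length at most $Cb^M$. Here $C$ is independent of $u$ and $M$.

\emph{Step 3.} Fix $M$ with $Cb^M<1/4$. For all large $u$, the interval $(1/2,1)$ then contains a subinterval of length $\varepsilon_4>0$, independent of $u$, which avoids the values \eqref{corners}. So the function $\lambda\mapsto e^{-tu}\Phi(\lambda e^u\mu)$ is affine on a subinterval of $[1,2]$ of length at least $\varepsilon_4$. If the quantization coefficient existed, then by \eqref{const} these functions would converge uniformly on $[1,2]$ to $\psi\lambda^t$. This is impossible, because $\psi\lambda^t$ is not affine on any interval.
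\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For a Bedford-McMullen carpet, \eqref{beta} reads
\[
m^{r\beta_1}=\sum_jq_j^t,\qquad m^{r\beta_1}n^{r\beta_2}=\sum_{(i,j)}p_{ij}^t .
\]
So $\beta_1+\beta_2=t$ is the equation \eqref{BMdim}, and $\tp_{ij}$ is proportional to $p_{ij}^t$. Part (a) is Theorem \ref{thmB}(a), with $\Lambda_0(v):=\Lambda(t^{-1}v\one)$.

Let $H^\perp:=\{\chi\in\R^2:\chi\cdot H\subset\Z\}$. By duality, $\R\one\not\subset H$ if and only if some $\chi\in H^\perp$ has $\lambda:=\chi_1+\chi_2\ne0$. The vectors \eqref{Delta} generate $H$. So $\chi\in H^\perp$ means that, for all $(i,j)\in G$,
\begin{equation}\label{dual}
\chi_1r\log m-\lambda\log q_j\in\Z,\qquad\chi_2r\log n-\lambda\log(p_{ij}/q_j)\in\Z .
\end{equation}
Taking differences gives the first two conditions in \eqref{BMarith}. Adding $\theta$ times the second expression in \eqref{dual} to the first gives the third condition.

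Conversely, assume \eqref{BMarith}. For one fixed $(i,j)$, the third condition allows us to solve \eqref{dual} with $\chi_1+\chi_2=\lambda$. The first two conditions then give \eqref{dual} for all $(i,j)$. Thus the two notions of being arithmetic agree.

If $(p_{ij})$ or $(q_j)$ is not uniform, then only countably many $\lambda$ satisfy the first two conditions in \eqref{BMarith}. For each such $\lambda\neq0$, the third condition holds for only countably many $r$. With Theorem \ref{thmB}, this proves (b).

For (c), by (b) and Theorem \ref{thmC} it suffices to show that $H$ is discrete in the arithmetic cases listed. If both vectors are uniform, $H$ is generated by two linearly independent vectors. If $\theta=k_1/k_2$ with positive integers $k_1,k_2$, then \eqref{dual} shows that $\frac{k_1}{r\log m}(1,-1)\in H^\perp$. If $\mu$ is also arithmetic, then $H^\perp$ contains a second, linearly independent vector. In both cases $H$ is discrete.
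\end{proof}

\begin{remark}
Take $m=2$, $n=3$ and $G=\{(0,0),(2,0),(1,1)\}$, with equal weights. Here \eqref{BMarith} would require $\lambda=k/\log2$ with a non-zero integer $k$, and $k(1+r\theta)\in\theta\Z+\theta^2\Z$. The number $\theta$ is transcendental by the Gelfond-Schneider theorem, so this is impossible when $r$ is algebraic. Hence the quantization coefficient of this measure exists for every algebraic $r>0$, in particular for $r=1$ and $r=2$.
\end{remark}

\end{document}
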